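\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Closed Ideals and Completeness of Translates\\ in Quasianalytic Beurling Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be an even weight which is logarithmically concave on the half-line and violates Beurling's non-quasianalyticity condition. We determine all closed ideals with empty hull in the Banach algebra $L^1(\R,w)$. They are indexed by two parameters, and they are weighted Hardy spaces or shifted de Branges spaces. This gives a necessary and sufficient form of Wiener's Tauberian theorem for such weights. In the quasianalytic case $\log w(t)=o(|t|)$ we go further. Under a standard convexity condition, every closed ideal is determined by its zeros and by the two rates at which its Fourier transforms decay at $\pm\infty$. The method adapts the model of Aleman and Bergman for residual subspaces of differentiation operators. The ordering theorem needed here has to be proved directly, since there is neither a Hilbert space nor a self-adjoint operator.
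\end{abstract}

\section{Introduction}

This paper has its origin in Wiener's theorem \cite{Wi} that the translates of $f$ span $L^1(\R)$ if and only if
\[
\hat f(z)=\int_\R f(t)e^{izt}\,dt
\]
has no real zeros. In 1938 Beurling \cite{Be} extended the theorem to the convolution algebras $L^1(\R,w)$ whose weight satisfies $\int \log w(t)(1+t^2)^{-1}dt<\infty$. When this integral diverges, the theorem fails. Nyman \cite{Ny}, and in greater generality Vretblad \cite{Vr} and Domar \cite{Do83}, constructed proper closed ideals whose Fourier transforms have no common zero. These are known as \emph{primary ideals at infinity}. The problem of finding all of them, and with it the correct Tauberian theorem, goes back to these works; see also \cite{Gu}.

For $w(t)=e^{\alpha|t|}$ the problem was solved by Korenblum \cite{Ko}, and Hedenmalm \cite{He} extended the solution to a wide class of weights of exponential growth. Borichev and Hedenmalm \cite{BH} treated weighted spaces on the half-line. The closest result to ours is due to Borichev \cite{Bo}, who showed that in quasianalytic \emph{Fr\'echet} algebras of Beurling type the primary ideals at infinity are described by two parameters. As far as we know, the problem has remained open in the quasianalytic Banach algebras on the line, for instance for $w(t)=\exp(|t|/\log(e+|t|))$. We know of no description of the ideals with infinitely many zeros in these algebras either.

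We solve both problems, the first one for the following class of weights.

\begin{definition}
A weight $w=e^p$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $p$ is even, nonnegative and Lipschitz on $\R$, with $p(0)=0$,
\item $p$ is concave on $[0,\infty)$,
\item $\int_\R p(t)(1+t^2)^{-1}dt=\infty$.
\end{enumerate}
\end{definition}

The Lipschitz condition can always be arranged by changing $p$ on $[-1,1]$. Throughout, $w$ is admissible and $A=L^1(\R,w)$, with norm $\|f\|=\int|f|w$. The closed ideals of $A$ are its closed translation invariant subspaces. Put $\alpha=\lim_{t\to\infty}p(t)/t$. The characters of $A$ are the maps $f\mapsto\hat f(z)$ with $z$ in $\Sigma=\{|\operatorname{Im}z|\le\alpha\}$. The \emph{hull} of an ideal is the set of common zeros in $\Sigma$ of its Fourier transforms. The case $\alpha=0$ is the \emph{quasianalytic case}.

The function
\begin{equation}\label{W}
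W(\tau)=\exp\left(\frac1{\pi i}\int_\R\Big(\frac1{u-\tau}-\frac{u+\tau}{1+u^2}\Big)p(u)\,du\right)
\end{equation}
is analytic in the upper half-plane $\C_+$ and continuous on its closure, and $|W|=w$ on $\R$. With $H^1=H^1(\C_+)$, set
\[
J_a^+=\{f\in A:\ e^{-iat}Wf\in H^1\},\qquad J_a^-=\{f\in A:\ \bar f\in J_a^+\},\qquad a\in\R .
\]
Put $J^\pm_{-\infty}=A$ and $J_{a,b}=J_a^+\cap J_b^-$. The construction of these ideals is essentially Domar's. Our first result says that there are no others.

\begin{theorem}\label{main}
The closed ideals of $A$ with empty hull are precisely the ideals $J_{a,b}$ with $a,b\in[-\infty,\infty)$. Different pairs $(a,b)$ give different ideals.
\end{theorem}

For finite $a$ and $b$ we have $J_{a,b}=e^{i(a-b)t/2}\mathcal H^1(E)$. Here $E(\tau)=e^{i(a+b)\tau/2}/W(\tau)$, and $\mathcal H^1(E)$ is the $L^1$ de Branges space of entire functions $F$ such that $F/E$ and $\overline{F(\bar\tau)}/E$ belong to $H^1$. To express the parameters through $\hat f$, put
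\[
X(r)=\frac2\pi\int_0^r\frac{p(t)}{1+t^2}\,dt,\qquad
\delta_\pm(f)=\liminf_{x\to\pm\infty}\Big(X\big(\log^+\tfrac1{|\hat f(x)|}\big)-|x|\Big),
\]
where $X(\infty)=\infty$.

\begin{corollary}\label{tauber}
The translates of $f\in A$ span a dense subspace of $A$ if and only if $\hat f$ has no zeros in $\Sigma$ and $\delta_+(f)=\delta_-(f)=-\infty$.
\end{corollary}

The harder problem concerns ideals with zeros. We say that $f$ \emph{belongs to $I$ locally at} $x\in\R$ if $h*f\in I$ for some $h\in A$ with $\hat h(x)\ne0$. We write $\delta_\pm(I)=\inf_{f\in I}\delta_\pm(f)$.

\begin{theorem}\label{local}
Let $\alpha=0$ and let $I\neq\{0\}$ be a closed ideal of $A$. A function $f\in A$ lies in $I$ if and only if it belongs to $I$ locally at every real point, $\delta_+(f)\ge\delta_+(I)$, and $\delta_-(f)\ge\delta_-(I)$.
\end{theorem}

Under the usual condition which places the Fourier transforms in a Denjoy--Carleman class, this yields a description of all closed ideals.

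\begin{theorem}\label{all}
Let $\alpha=0$ and assume that $p(e^s)$ is convex for large $s$. Let $I\ne\{0\}$ be a closed ideal of $A$, and let $m(x)$ be the least order of vanishing at $x\in\R$ of $\hat h$ for $h\in I$. Then $m$ is finite and has discrete support, and
\[
I=\{f\in A:\ \hat f^{(j)}(x)=0 \text{ for } x\in\R,\ 0\le j<m(x),\ \text{ and }\ \delta_\pm(f)\ge\delta_\pm(I)\}.
\]
\end{theorem}

Our approach comes from the work of Aleman and Bergman \cite{AB} on subspaces on which a differentiation operator has void spectrum, called \emph{residual} in \cite{AK}. They use the resolvent of a quasi-nilpotent right inverse to define a generalized Fourier transform onto a space of entire functions, where the adjoint of this inverse acts as the backward shift. The subspaces in question then correspond to shifted de Branges spaces. De Branges' ordering theorem makes them comparable, and an explicit maximal chain must therefore contain them all.

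The annihilator of an ideal with empty hull is a residual subspace of $L^\infty(\R,1/w)$, and we follow the same plan. The generalized Fourier transform is now the Carleman transform, a classical tool in this subject \cite{Ko,Do75}. The theorems of \cite{AB} require a Hilbert space and a self-adjoint restriction, so they cannot be applied here. We prove the ordering theorem directly (Theorem \ref{ordering}). For $\alpha>0$ its proof adapts de Branges' argument with two entire functions \cite{dB}. The use of truncated Fourier integrals in place of an analytic continuation is borrowed from \cite{BH,Bo}. The two main new ingredients are an estimate which needs no more decay than $f\in A$ (Lemma \ref{key}), and a multiplier argument which gives Ditkin's condition for the ideals $J_{a,b}$ (Proposition \ref{ditkin}).

Section \ref{sec:ex} gives examples. Section \ref{sec:pre} collects the properties of the ideals $J_a^\pm$, and Section \ref{sec:model} sets up the model. Theorem \ref{main} is proved in Section \ref{sec:empty}, and Theorems \ref{local} and \ref{all} in Section \ref{sec:general}.

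\section{Examples}\label{sec:ex}

\subsection{The classical case}
If $p(t)=\alpha|t|$ with $\alpha>0$, then $X(r)=\frac{2\alpha}\pi\log r+o(1)$. The condition $\delta_\pm(f)=-\infty$ becomes Korenblum's condition
\[
\limsup_{x\to\pm\infty}e^{-\pi|x|/2\alpha}\log|\hat f(x)|=0 .
\]

\subsection{A quasianalytic weight}
If $p(t)=|t|/\log(e+|t|)$, then $X(r)=\frac2\pi\log\log r+c+o(1)$, and all three theorems apply. The translates of $f$ span $A$ if and only if $\hat f$ has no real zeros and, for both signs,
\[
\liminf_{x\to\pm\infty}e^{-\pi|x|/2}\log\log\frac1{|\hat f(x)|}=0 .
\]

\subsection{Irregular weights}
Let $p$ be piecewise linear, and keep each slope until $X$ has increased by $1$. If the slopes decrease fast enough, then $\liminf_{t\to\infty}p(t)/\log t=0$, and the functions $\hat f$ need not be differentiable. Theorems \ref{main} and \ref{local} still apply.

\section{Preliminaries}\label{sec:pre}

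We write $z=x+iy$ and $\tau=t+i\sigma$. Let $L$ be the Lipschitz constant of $p$ and let $p'$ be the right derivative. Put
\[
\eps(s)=p(s)/s,\qquad n(s)=p(s)-sp'(s),\qquad s>0 .
\]
Both $p'$ and $\eps$ decrease to $\alpha$, while $n$ is nonnegative and nondecreasing. Moreover,
\begin{equation}\label{tangent}
p(u)\le p(s)+p'(s)(u-s)=n(s)+p'(s)u\quad(u\ge0),\qquad \eps(s)-\alpha=\int_s^\infty\frac{n(u)}{u^2}\,du .
\end{equation}

The dual of $A$ is $A^*=L^\infty(\R,1/w)$, with pairing $\langle f,g\rangle=\int fg$. We put $S_sf=f(\cdot-s)$ and $(f\cdot g)(t)=\langle S_tf,g\rangle$. Then $f\cdot g$ is a continuous function in $A^*$, and $\langle h,f\cdot g\rangle=\langle h*f,g\rangle$. If $I$ is a closed ideal, then $A\cdot I^\perp\subset I^\perp$ and $I\cdot I^\perp=\{0\}$.

For $|y|>\alpha$ define $e_z\in A$ by
\[
e_z(t)=ie^{-izt}1_{t>0}\quad(y<0),\qquad e_z(t)=-ie^{-izt}1_{t<0}\quad(y>0).
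\]
Then $\hat e_z(\zeta)=(z-\zeta)^{-1}$, and
\begin{equation}\label{ez}
\|e_z\|\le\frac{e^N}{|y|-\eta}\qquad\text{if } |y|>\eta \text{ and } p(t)\le N+\eta|t| \text{ on }\R .
\end{equation}
Fix $\la=i(L+2)$ and $k=e_\la*e_\la$. The set $k*A$ contains $C_c^\infty(\R)$, and $A$ has an approximate identity. Hence, for a closed ideal $I$,
\begin{equation}\label{k}
k*f\in I\ \Longrightarrow\ f\in I .
\end{equation}

We use two classical results. The first is the Phragm\'en--Lindel\"of principle. Let $\Psi$ be analytic in $\C_+$ and bounded on bounded sets, with boundary values bounded by $M$. If $c\ge0$ and $\log|\Psi|\le (c+o(1))r_j$ on semicircles $|\tau|=r_j\to\infty$, then $|\Psi(\tau)|\le Me^{4c\sigma/\pi}$.

The second is a consequence of Carleman's estimate of harmonic measure \cite[Appendix G]{GM}. Let $H$ be entire and $M\ge e$. Suppose that $\{|H|>M\}$ is nonempty and lies in a half-strip $\{x>x_0,\ |y|<c\}$, and let $\ell(x)$ be the measure of its vertical section at $x$. Then $\ell>0$ on some half-line $[x_1,\infty)$, and
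\begin{equation}\label{carleman}
\log\log\max_y|H(x+iy)|\ge\pi\int_{x_1}^{x-1}\frac{ds}{\ell(s)}-C,\qquad x>x_1+1 .
\end{equation}

We now turn to $W$. Let $p_r=\min(p,p(r))$, and define $W_r$ by \eqref{W} with $p_r$ in place of $p$. Then
\[
W_r(\tau)=e^{iX_r\tau}O_r(\tau),\qquad X_r=\frac1\pi\int_\R\frac{p_r(t)}{1+t^2}\,dt\ge X(r),
\]
where $O_r$ is a bounded outer function with modulus $e^{p_r}$ on $\R$. As $r\to\infty$, $W_r\to W$ locally uniformly in $\overline{\C}_+$.

\begin{lemma}\label{size}
There is an absolute constant $C_0$ such that for $\sigma\ge0$ and $|\tau|=r\ge1$,
\[
\tfrac12p(r)-C_0\eps(r)\sigma\le\log|W(\tau)|+\sigma X(r)\le C_0p(r).
\]
\end{lemma}

\begin{proof}
We have
\[
\log\Big|\frac{W(\tau)}{W_{2r}(\tau)}\Big|=\frac\sigma\pi\int_{|u|>2r}\Big(\frac1{|u-\tau|^2}-\frac1{1+u^2}\Big)(p-p_{2r})(u)\,du .
\]
The kernel is $O(r|u|^{-3})$ and $p(u)\le\eps(r)|u|$, so this is $O(\eps(r)\sigma)$. Also $0\le X_{2r}-X(r)\le\frac4\pi\eps(r)$. Finally, the set $\{|u|>r\}$ has harmonic measure $1/2$ at $\tau$, so $p(r)/2\le\log|O_{2r}(\tau)|\le2p(r)$.
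\end{proof}

\begin{lemma}\label{chain}
For $a\in\R$, $J_a^+$ is a closed ideal with empty hull, and $(J_a^+)^\perp=e^{-iat}WH^\infty$. These ideals decrease strictly with $a$, and their intersection is $\{0\}$. Moreover, $J_a^+=\bigcap_{c<a}J_c^+$, and $J_a^+$ is the closure of $\bigcup_{c>a}J_c^+$. The last statement also holds for $a=-\infty$.
\end{lemma}

\begin{proof}
Multiplication by $W$ maps $A$ isometrically onto $L^1$, and $J_a^+$ onto $e^{iat}H^1$. This gives everything except translation invariance and the statement about the hull.

Since $|p_r(t+s)-p_r(t)|\le p(s)$, we have $|W_r(\tau+s)/W_r(\tau)|\le w(s)$ in $\C_+$. The same bound follows for $W$, so $J_a^+$ is translation invariant. If $z$ were in the hull, then $e^{i(z+a)\tau}/W(\tau)$ would be bounded in $\C_+$. This is impossible, because $\sigma^{-1}\log|W(i\sigma)|\to-\infty$ by Lemma \ref{size}.
\end{proof}

Membership in $J_a^+$ can be read off from the decay of $\hat f$. Critical rates of decay of this kind go back to Hirschman \cite{Hi}.

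\begin{lemma}\label{decay}
Let $f\in A$ and $a\in\R$.
\begin{enumerate}[(i)]
\item If $f\in J_a^+$, $r\ge1$ and $x\ge X(r)-a+C_0\eps(r)$, then $|\hat f(x)|\le C\|f\|e^{-p(r)/2}$.
\item If $\ \liminf_{r\to\infty}e^{p(r)}\sup_{x\ge X(r)-a}|\hat f(x)|=0$, then $f\in J_a^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\hat f(x)=\int h(t)e^{i(x+a)t}W(t)^{-1}dt$ with $h\in H^1$ and $\|h\|_1=\|f\|$. Replace the segment $[-r,r]$ by the upper semicircle. By Lemma \ref{size}, the factor multiplying $h$ is at most $e^{-p(r)/2}$ on the new contour. Arc length on this contour is a Carleson measure with an absolute constant, and the estimate follows.

(ii) Let $h=k*f\in A\cap L^2$ and $\mu\in\C_+$. The function $O_r(t)/(t-\bar\mu)$ lies in $H^2$ and has norm at most $C_\mu e^{p(r)}$. By Plancherel's theorem,
\[
\Big|\int_\R\frac{h(t)e^{-iat}W_r(t)}{t-\bar\mu}\,dt\Big|\le C_\mu e^{p(r)}\|\hat k\|_2\sup_{x\ge X_r-a}|\hat f(x)| .
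\]
Let $r\to\infty$ along a suitable sequence. Since $|W_r|\le w$ on $\R$, dominated convergence gives $\int he^{-iat}W(t-\bar\mu)^{-1}dt=0$. As $\mu$ was arbitrary, $h\in J_a^+$. Now use \eqref{k}.
\end{proof}

\begin{proposition}\label{delta}
There is a constant $\kappa\ge0$, equal to $0$ when $\alpha=0$, such that
\[
\delta_\pm(f)>a+\kappa\ \Longrightarrow\ f\in J_a^\pm\ \Longrightarrow\ \delta_\pm(f)\ge a-\kappa .
\]
In particular, if $\alpha=0$, then $J_a^\pm=\{f\in A:\ \delta_\pm(f)\ge a\}$.
\end{proposition}

\begin{proof}
By conjugation it suffices to consider the sign $+$. For large $r$ we have $X(2p(r))\le X(r)+\kappa$, where $\kappa=0$ if $\alpha=0$ and $\kappa=\frac2\pi L\log^+(2L)$ in general. If $\delta_+(f)>a+\kappa$, it follows that $|\hat f(x)|\le e^{-2p(r)}$ for large $r$ and all $x\ge X(r)-a$. Thus Lemma \ref{decay} (ii) applies.

Let $f\in J_a^+$ and $\theta>0$. For large $x$ choose $r$ with $X(r)=x+a-C_0\alpha-\theta$. By Lemma \ref{decay} (i), $\log(1/|\hat f(x)|)\ge s$, where $s=p(r)/3$. For $s\le t\le r$ we have $p(t)\le\min(\eps(s)t,3s)\le\sqrt{3\eps(s)st}$. Hence $X(s)\ge X(r)-\frac4\pi\sqrt{3\eps(s)}$. This gives $\delta_+(f)\ge a-C_0\alpha-\frac4\pi\sqrt{3\alpha}$, and we enlarge $\kappa$ accordingly.
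\end{proof}

\section{The model}\label{sec:model}

In this section $I$ is a closed ideal whose hull $Z$ is empty or, when $\alpha=0$, a discrete subset of $\R$. Let $V=e_\la+I\in A/I$. The nonzero spectrum of $V$ is $\{(\la-\zeta)^{-1}:\zeta\in Z\}$, so $V$ is quasi-nilpotent when $Z=\emptyset$. The function
\begin{equation}\label{R}
R(z)=V\big(1+(z-\la)V\big)^{-1}
\end{equation}
is analytic in $\C\setminus Z$ with values in $A/I$. It equals $e_z+I$ for $|y|>\alpha$. For $g\in I^\perp$ we define
\[
\cC g(z)=\langle R(z),g\rangle .
\]
For $|y|>\alpha$ this is the Carleman transform $\langle e_z,g\rangle$. Thus $\cC$ is injective, and $\cC g$ does not depend on $I$. We have $\|R(z)\|=\sup|\cC g(z)|$, the supremum being taken over the unit ball of $I^\perp$, and
\[
\cC(e_\la\cdot g)(z)=-\frac{\cC g(z)-\cC g(\la)}{z-\la}.
\]
So if $Z=\emptyset$, then $\cC I^\perp$ is a backward shift invariant space of entire functions, as in \cite{AB}.

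Let $\chi_s=1_{(0,s)}$ for $s\geq0$, let $\chi_s=-1_{(s,0)}$ for $s<0$, and put $q_{s,z}(t)=-ie^{iz(s-t)}\chi_s(t)$. A direct computation for $|y|>\alpha$, followed by analytic continuation, gives
\begin{equation}\label{shift}
S_sR(z)=e^{izs}R(z)+(q_{s,z}+I),\qquad z\notin Z .
\end{equation}

Our first step separates the contributions of $+\infty$ and $-\infty$. Suppose that $Z=\emptyset$. For $\xi\in\R$ and $\alpha<\eta\le L+1$, let $\Pi^\pm(\xi,\eta)=\{\pm(x-\xi)>0,\ |y|<\eta\}$, with positively oriented boundary. For $g\in I^\perp$ put
\[
g_\pm(\tau)=\frac1{2\pi i}\int_{\partial\Pi^\pm(\xi,\eta)}\frac{e^{i\tau z}\,\cC g(z)}{(\la-z)^2}\,dz,\qquad\pm\sigma\ge0 .
\]
By \eqref{ez} and Cauchy's theorem, these functions do not depend on $\xi$ and $\eta$. They are analytic in the respective half-planes and continuous up to $\R$, and
\begin{equation}\label{gplus}
|g_+(\tau)|\le e^{\eta|t|-\xi\sigma}\int_{\partial\Pi^+(\xi,\eta)}\frac{|\cC g(z)|}{|\la-z|^2}\,|dz| .
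\end{equation}
Since $\bar e_z=-e_{-\bar z}$, we have $\overline{g_-}=(\bar g)_+$ on $\R$.

\begin{lemma}\label{split}
The restrictions of $g_\pm$ to $\R$ belong to $I^\perp$, and $g_++g_-=k\cdot g$.
\end{lemma}

\begin{proof}
Let $u\in A$ represent $\frac1{2\pi i}\int_{\partial\Pi^+}R(z)(\la-z)^{-2}dz$. The function $z\mapsto q_{t,z}$ is entire and bounded on horizontal strips, so the integral of $q_{t,z}(\la-z)^{-2}$ over $\partial\Pi^+$ vanishes. By \eqref{shift}, $g_+(t)=\langle S_tu,g\rangle=(u\cdot g)(t)$. Hence $g_+\in I^\perp$, and likewise $g_-\in I^\perp$.

The two contours add up to the boundary of the strip $|y|<\eta$. The integral of $\frac1{2\pi i}e^{itz}(\la-z)^{-2}e_z$ over this boundary has Fourier transform $e^{it\zeta}(\la-\zeta)^{-2}$, so it equals $S_tk$.
\end{proof}

\begin{lemma}\label{growth}
If $I=J_c^+$ with $c\in\R$, there is a constant $C_1$ such that $\log\|R(z)\|\le C_1+rX(r)$ whenever $r\ge0$ and $x\le X(r)-C_1$.
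\end{lemma}

\begin{proof}
Let $g\in e^{-ict}WH^\infty$ with $\|g\|\le1$. By Lemma \ref{size}, $g$ has exponential type in $\C_+$, and $|g(i\sigma)|\le e^{C(1+\sigma)-\sigma X(\sigma)}$. When $x$ and $y$ are large and negative, we may rotate the ray of integration in $\langle e_z,g\rangle$ to obtain
\[
\cC g(z)=-\int_0^\infty e^{z\sigma}g(i\sigma)\,d\sigma .
\]
Both sides are entire, so this holds for all $z$. For $x\le X(r)-C-1$ the integrand has modulus at most $e^{C+rX(r)-\sigma}$.
\end{proof}

We next show that convolution with $f$ acts in the model almost as a multiplication. Let $g\in I^\perp$ with $\|g\|\le1$, and put $G=\cC g$ and $G_s(z)=\langle S_sR(z),g\rangle$. Then
\begin{equation}\label{conv}
\cC(f\cdot g)(z)=\int_\R f(s)G_s(z)\,ds,\qquad f\in A .
\end{equation}
For $s\ne0$ write $v=-y\operatorname{sgn}s$ and $d=|v-p'(|s|)|$, and set
\[
\rho_s(z)=\begin{cases}G_s(z)-e^{izs}G(z),& v<p'(|s|),\\ G_s(z),& v>p'(|s|).\end{cases}
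\]

\begin{lemma}\label{rem}
If $d>0$, then
\[
|\rho_s(z)|\le \frac{w(s)}d,\qquad \int_\R|\rho_s(x+iy)|^2dx\le\frac{\pi w(s)^2}{d}.
\]
\end{lemma}

\begin{proof}
Let $s>0$, the other case being symmetric. In the two cases of the definition, $\rho_s(z)$ equals
\[
-i\int_0^se^{izt}g(s-t)\,dt\qquad\text{and}\qquad i\int_0^\infty e^{-izt}g(s+t)\,dt,
\]
respectively. By \eqref{tangent}, each integrand has modulus at most $w(s)e^{-dt}$. This gives the first estimate, and Plancherel's theorem gives the second.
\end{proof}

The bound $1/d$ is not locally integrable in $y$, whereas $d^{-1/2}$ is. This is what allows us to work with an arbitrary $f\in A$ in the next lemma. For $\|f\|\le1$ and $T\ge3$ put
\[
F_T(z)=\int_{-T}^Tf(s)e^{izs}ds,\qquad \eta_T=p'(T)+1/T .
\]
Since $p(s)\ge p'(T)|s|$ for $|s|\le T$, we have
\begin{equation}\label{FT}
|F_T|\le e\quad\text{and}\quad|F_T'|\le eT\qquad\text{for } |y|\le\eta_T .
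\end{equation}

\begin{lemma}\label{key}
Let $f\in I$ with $\|f\|\le1$, let $T\ge3$, and let $2\log T\le N\le n(T)$. Suppose that
\[
|\operatorname{Im}z_0|\le p'(T)+\frac1{2T},\qquad\operatorname{dist}(z_0,Z)>e^{-2N},\qquad|F_T(z_0)|\ge3e^{-N}.
\]
Then $\|R(z_0)\|\le e^{4N}$.
\end{lemma}

\begin{proof}
Let $g$ be as above, and let $D$ be the disc with centre $z_0$ and radius $\ell=e^{-2N}$. It lies in $\{|y|\le\eta_T\}$, and $|F_T|\ge2e^{-N}$ on $D$ by \eqref{FT}.

Let $z\in D$. For $|s|\le T$, \eqref{shift} and \eqref{tangent} give $|G_s-e^{izs}G|\le eTw(s)$. For $|s|>T$ and $v<p'(|s|)$ we have $|e^{izs}|\le w(s)e^{-n(|s|)}\le w(s)e^{-N}$. Since $f\cdot g=0$, formula \eqref{conv} yields
\[
|F_TG|\le eT+e^{-N}|G|+\int_{|s|>T}|f(s)||\rho_s|\,ds\qquad\text{a.e. in }D .
\]
By Lemma \ref{rem} and the Cauchy--Schwarz inequality in $x$,
\[
\iint_D|\rho_s|\,dx\,dy\le w(s)\sqrt{2\pi\ell}\int_{|y-\operatorname{Im}z_0|<\ell}d^{-1/2}dy\le11\,\ell\,w(s).
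\]
Averaging over $D$ and using the subharmonicity of $|G|$, we get $e^{-N}|G(z_0)|\le eT+4/\ell\le e^{3N}$. It remains to take the supremum over $g$.
\end{proof}

\section{Ideals with empty hull}\label{sec:empty}

The main result of this section compares an arbitrary ideal with empty hull with the members of the chain $\{J_a^+\}$.

\begin{theorem}\label{ordering}
Let $I$ be a closed ideal with empty hull and let $a\in\R$. Then either $I\subset J_a^+$, or $g_+\in(J_a^+)^\perp$ for every $g\in I^\perp$.
\end{theorem}

We first prove this with a loss, which vanishes in the quasianalytic case.

\begin{proposition}\label{apriori}
Let $I$ be a closed ideal with empty hull, let $I\not\subset J_a^+$, and let $g\in I^\perp$. Then $g_+\in(J_c^+)^\perp$ for some finite $c\ge a$. If $\alpha=0$, one can take $c=a$.
\end{proposition}

\begin{proof}
Choose $f\in I\setminus J_a^+$ with $\|f\|=1$. By Lemma \ref{decay} (ii) there is $c_0>0$ such that
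\begin{equation}\label{big}
\sup_{x\ge X(r)-a}|\hat f(x)|>c_0e^{-p(r)}\qquad\text{for all large }r .
\end{equation}
We claim that there are arbitrarily large $r$, and numbers $\eta\in(\alpha,L+1]$ and $\xi\ge X(r)-a-\eta$ depending on $r$, such that
\begin{equation}\label{claim}
\log\|R\|\le Cp(r)\quad\text{on }\partial\Pi^+(\xi,\eta),
\end{equation}
and such that $\eta\to0$ if $\alpha=0$.

Assume the claim, and put $\Psi=e^{ia\tau}g_+/W$. By Lemma \ref{split}, $\Psi$ is bounded on $\R$. By \eqref{gplus} and Lemma \ref{size},
\[
\log|\Psi(\tau)|\le C+Cp(r)+2\eta r,\qquad|\tau|=r .
\]
The right-hand side is $O(r)$, and it is $o(r)$ if $\alpha=0$. The proposition then follows from the Phragm\'en--Lindel\"of principle. We prove the claim in two cases.

\emph{Case 1: $n(T)\ge2\log T$ for arbitrarily large $T$.} For such $T$ put $N=n(T)$ and $\eta=\eta_T$. Define $r$ by $p(r)=N/5$, and let $\xi=X(r)-a-\eta$. Take $T$ so large that $\xi>0$ and $\|R\|<e^{4N}$ on the imaginary axis. By \eqref{tangent} and \eqref{ez}, the set $\{\|R\|>e^{4N}\}$ lies in the strip $|y|<p'(T)+e^{-3N}$. It therefore suffices to show that this set misses the line $x=\xi$.

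Suppose that a component $\Omega$ of the set meets this line. Then $\Omega$ lies in the right half-plane, and it is unbounded by the maximum principle. By Lemma \ref{key}, $|F_T|<3e^{-N}$ on $\Omega$.

Let $x\ge\xi+\eta$ be real, and let $Q$ be the square with centre $x$ and sides of length $2\eta$ parallel to the axes. Then $\Omega$ contains a simple arc $\Gamma$ in $Q$ which joins the vertical sides. Either $x\in\Gamma$, or $\Gamma$ separates $x$ from one of the horizontal sides. In the second case let $\omega$ be the harmonic measure of that side in $Q$. By \eqref{FT},
\[
\log|F_T|\le1-\omega+\omega\log(3e^{-N})
\]
on the boundary of the component of $Q\setminus\Gamma$ which contains $x$. Since $\omega(x)=1/4$, we obtain $|F_T(x)|\le3e^{-N/4}$ in both cases. Also $|\hat f(x)-F_T(x)|\le e^{-p(T)}\le e^{-N}$. Thus $|\hat f(x)|\le4e^{-5p(r)/4}$ for all $x\ge X(r)-a$. For large $T$ this contradicts \eqref{big}.

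\emph{Case 2: $n(T)<2\log T$ for all large $T$.} By \eqref{tangent}, $p(t)=\alpha t+O(\log t)$ as $t\to\infty$. Hence $\alpha>0$, and $\|R(z)\|\le C+C(|y|-\alpha)^{-C}$ outside $\Sigma$. Inside $\Sigma$, \eqref{conv} and Lemma \ref{rem} give $|\hat f(z)|\,\|R(z)\|\le(\alpha-|y|)^{-1}$.

For real $\xi$, the map $\tanh(\pi(z-\xi)/4\alpha)$ takes the interior of $\Sigma$ onto the unit disc. Its derivative is bounded away from zero for $|x-\xi|\le1$. Since $\log(1/|\hat f|)$ is nonnegative and superharmonic, it follows that
\[
\iint_{\Sigma\cap\{|x-\xi|\le1\}}\log\frac1{|\hat f|}\,dx\,dy\le C\log\frac1{|\hat f(\xi)|}.
\]
Averaging the subharmonic function $\log\|R\|$ over discs of radius $1$, we obtain
\[
\log\|R(\xi+iy)\|\le C+C\log(1/|\hat f(\xi)|),\qquad y\in\R .
\]
Now choose $\xi\ge X(r)-a$ according to \eqref{big}, and take $\eta=L+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordering}]
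For $\alpha=0$ this is Proposition \ref{apriori}. Let $\alpha>0$ and suppose that both alternatives fail. Then there are $f_1\in I\setminus J_a^+$ and $g\in I^\perp$ such that $g_1=g_+\notin(J_a^+)^\perp$. Choose $f_2\in J_a^+$ and $g_2\in(J_a^+)^\perp$ with $\langle f_2,g_1\rangle\ne0$ and $\langle f_1,g_2\rangle\ne0$.

By Proposition \ref{apriori}, both $g_1$ and $g_2$ belong to $(J_c^+)^\perp$ for some finite $c$. The entire functions
\[
H_1=\cC(f_1\cdot g_2),\qquad H_2=\cC(f_2\cdot g_1)
\]
are nonzero and tend to zero along the imaginary axis, so they are unbounded. By Lemma \ref{growth} they are bounded in a left half-plane. Since $X(r)\ge\frac{2\alpha}\pi\log r$, the same lemma gives
\begin{equation}\label{order}
\log\log\max_y|H_j(x+iy)|\le\frac{\pi x}{2\alpha}+O(\log x),\qquad x\to+\infty .
\end{equation}

For $|y|\le5\alpha/6$, \eqref{conv} and Lemma \ref{rem} show that $\cC(f_i\cdot g_j)=\hat f_i\,\cC g_j+O(1)$. We have $f_1\cdot g_1=f_2\cdot g_2=0$. Therefore the product
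\[
(\hat f_1\,\cC g_2)(\hat f_2\,\cC g_1)=(\hat f_1\,\cC g_1)(\hat f_2\,\cC g_2)
\]
is bounded in this strip, and so is $\min(|H_1|,|H_2|)$. For $|y|\ge7\alpha/6$ both $H_1$ and $H_2$ are bounded.

Hence, for large $M$, the measures $\ell_j$ of the vertical sections of $\{|H_j|>M\}$ satisfy
\[
\ell_1+\ell_2\le\frac{5\alpha}3+2\cdot\frac{2\alpha}3=3\alpha,\qquad\text{so that}\qquad\frac1{\ell_1}+\frac1{\ell_2}\ge\frac4{3\alpha}.
\]
By \eqref{carleman}, the left-hand sides of \eqref{order} for $j=1,2$ add up to at least $\frac{4\pi x}{3\alpha}-C$. This contradicts \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ideal $J_{a,b}$ contains $J_a^+*J_b^-$, so its hull is empty.

Conversely, let $I$ be a closed ideal with empty hull, and put
\[
a=\sup\{c:\ I\subset J_c^+\},\qquad b=\sup\{c:\ I\subset J_c^-\}.
\]
By Lemma \ref{chain}, $a,b<\infty$ and $I\subset J_{a,b}$. Let $g\in I^\perp$. By Theorem \ref{ordering}, $g_+$ annihilates $J_c^+$ for every $c>a$, so it annihilates $J_a^+$. The same argument for $\bar I$ shows that $g_-$ annihilates $J_b^-$. By Lemma \ref{split}, $k\cdot g$ annihilates $J_{a,b}$. As $g$ was arbitrary, $k*J_{a,b}\subset I$, and \eqref{k} gives $I=J_{a,b}$.

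For the last assertion it suffices, by symmetry, to show that $J_{a,b}\not\subset J_c^+$ when $a<c<\infty$. This is clear if $b=-\infty$, so let $b$ be finite. The closure of $J_c^++J_b^-$ has empty hull, and hence equals some $J_{a',b'}$. A function in $J^+_s\cap J^-_{s'}$, with $s$ and $s'$ finite, is entire by Morera's theorem. On the other hand, each of $J_c^+$ and $J_b^-$ contains functions which are not locally bounded. Hence $a'=b'=-\infty$, that is, $J_c^++J_b^-$ is dense in $A$. If we had $J_{a,b}\subset J_c^+$, then $J_a^+*(J_c^++J_b^-)\subset J_c^+$, and so $J_a^+\subset J_c^+$. This contradicts Lemma \ref{chain}.
\end{proof}

\subsection{Some applications}

\begin{proof}[Proof of Corollary \ref{tauber}]
By Theorem \ref{main}, the closed ideal generated by $f$ equals $A$ if and only if its hull is empty and $f$ lies in no $J_a^\pm$ with $a$ finite. Now apply Proposition \ref{delta}.
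\end{proof}

We also obtain a counterpart of the unicellularity theorem of \cite{AB}.

\begin{corollary}
For $c\in\R$, multiplication by $V$ is a quasi-nilpotent unicellular operator on $A/J_c^+$. Its closed invariant subspaces are $J_a^+/J_c^+$, $-\infty\le a\le c$.
\end{corollary}

\begin{proof}
By \eqref{R}, a closed subspace invariant under $V$ is invariant under every $R(z)$. The functions $e_z$ span a dense subspace of $A$, so such a subspace is an ideal. Its preimage in $A$ contains $J_c^+$, and Theorem \ref{main} and its proof apply.
\end{proof}

\section{General closed ideals}\label{sec:general}

Throughout this section $\alpha=0$.

\subsection{Ditkin's condition}

The passage to ideals with zeros rests on the following property.

\begin{proposition}\label{ditkin}
Every $f\in J_{a,b}$ belongs to the closure of $f*J_{a,b}$.
\end{proposition}

The proof uses a vector-valued form of the lemma on the logarithmic derivative.

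\begin{lemma}\label{logder}
Let $R$ be an entire function with values in a Banach space, and let $H$ be a scalar entire function with $|H|\,\|R\|\le\|R'\|$. If $M\ge1$ and $\big|\log\|R\|\big|\le M$ on the disc $D(z_0,4\ell)$, then $|H(z_0)|\le CM/\ell$, where $C$ is absolute.
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Let $\mu$ be the restriction to $D(z_0,3)$ of the Riesz measure of the subharmonic function $u=\log\|R\|$. Its mass is at most $CM$. Write
\[
u(z)=\int\log|z-\zeta|\,d\mu(\zeta)+h(z).
\]
Then $h$ is harmonic in $D(z_0,3)$, with $L^1$ norm at most $CM$ there. Hence $|\nabla h|\le CM$ on $D(z_0,2)$.

For $z\in D(z_0,1)$ put $\Lambda(z)=CM+\int|z-\zeta|^{-1}d\mu(\zeta)\ge1$. Then $u(z')\le u(z)+\Lambda(z)|z'-z|$ for $|z'-z|\le1$. Cauchy's estimate on the circle of radius $1/\Lambda(z)$ gives $\|R'(z)\|\le e\Lambda(z)\|R(z)\|$. Thus $|H|\le e\Lambda$, and we average this inequality over $D(z_0,1)$.
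\end{proof}

\begin{proof}[Proof of Proposition \ref{ditkin}]
If $f$ lies in the closures of both $f*J_a^+$ and $f*J_b^-$, then it lies in the closure of $f*J_a^+*J_b^-\subset f*J_{a,b}$. Conjugation and multiplication by $e^{iat}$ preserve convolution. So it suffices to treat $f\in J=J_0^+$.

Let $g\in A^*$ annihilate $f*J$, and assume that $\|f\|,\|g\|\le1$. Then $\varphi=f\cdot g$ belongs to $J^\perp=WH^\infty$. We shall prove that $\varphi=0$. This gives $\langle f,g\rangle=\varphi(0)=0$, and the proposition follows by the Hahn--Banach theorem. Let $R$ be the function \eqref{R} for the ideal $J$.

\emph{Step 1. We show that $|\cC\varphi|\,\|R\|\le2\|R'\|$.} Let $\gamma\in J^\perp$ with $\|\gamma\|\le1$, and put
\[
\gamma_1(\tau)=\int_0^1\varphi(\theta\tau)\gamma((1-\theta)\tau)\,d\theta,\qquad\sigma\ge0 .
\]
For real $t$, Fubini's theorem and the identity $f\cdot\gamma=0$ give
\begin{align*}
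t\gamma_1(t)&=\int_0^t\varphi(u)\gamma(t-u)\,du-\int_0^tg(u)(f\cdot\gamma)(t-u)\,du=\int_\R f(s)K(s,t)\,ds,\\
K(s,t)&=\Big(\int_s^{s+t}-\int_0^t\Big)g(u)\gamma(s+t-u)\,du=\Big(\int_t^{s+t}-\int_0^s\Big)g(u)\gamma(s+t-u)\,du .
\end{align*}
Suppose that $|s|\le|t|$, and use the second expression for $K$. In both of its integrals, the two arguments are $\theta s$ and $t+(1-\theta)s$ in some order, with $0\le\theta\le1$. We have
\[
p(\theta s)+p(t+(1-\theta)s)\le p(s)+p(t).
\]
This follows from concavity if $st\ge0$, and from monotonicity if $st<0$. If $|t|\le|s|$, the same reasoning applies to the first expression. Thus $|K(s,t)|\le2\min(|s|,|t|)w(s)w(t)$, and $|\gamma_1|\le2w$ on $\R$.

For $0\le\theta\le1$ we have $\theta\,(X(r)-X(\theta r))\le\frac2\pi\eps(r)$. So Lemma \ref{size} gives
\[
\log|\gamma_1(\tau)/W(\tau)|\le C+Cp(|\tau|)=o(|\tau|).
\]
By the Phragm\'en--Lindel\"of principle, $\gamma_1\in J^\perp$ and $\|\gamma_1\|\le2$.

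Now $t\gamma_1(t)=\int_0^t\varphi(u)\gamma(t-u)du$. Taking Laplace transforms gives $\cC\varphi\,\cC\gamma=-(\cC\gamma_1)'$ for $y<0$, and hence everywhere. Therefore $|\cC\varphi\,\cC\gamma|\le2\|R'\|$, and we take the supremum over $\gamma$.

\emph{Step 2. We estimate $\varphi_+$.} Let $r\ge5$, and put $\xi=X(r)-C_1-1$ and $\eta=\eps(r)+5/r$. Consider the disc $D(z_0,4/r)$, where $z_0\in\partial\Pi^+(\xi,\eta)$. On this disc $\log\|R\|\le Cr^2$. If $z_0$ is on the vertical side, this follows from Lemma \ref{growth}. If $z_0$ is on a horizontal side, it follows from \eqref{ez} and the inequality $p(t)\le p(r)+\eps(r)|t|$.

Since $V\ne0$, formula \eqref{R} also gives $\|R(z)\|\ge c/(1+|z|)$. By Step 1 and Lemma \ref{logder}, $|\cC\varphi(z_0)|\le Cr^3\log(2+|z_0|)$. Hence \eqref{gplus} yields
\[
|\varphi_+(\tau)|\le Cr^3e^{\eta|t|-\xi\sigma}.
\]
Choosing $r=5e^{\sqrt{|\tau|}}$, we obtain for all $\sigma\ge0$
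\begin{equation}\label{phi}
\log|\varphi_+(\tau)|\le C(1+\sqrt{|\tau|})+\eps\big(e^{\sqrt{|\tau|}}\big)|\tau|-\Big(X\big(e^{\sqrt{|\tau|}}\big)-C\Big)\sigma .
\end{equation}

\emph{Step 3. We conclude that $\varphi=0$.} Fix $\tau_0=t_0+i\sigma_0\in\C_+$. Let $\omega$ be the harmonic measure at $\tau_0$ of the half-disc $\{\tau\in\C_+:|\tau|<\varrho^2\}$, where $\varrho$ is large. On the diameter, $d\omega\le C(1+t^2)^{-1}dt$. The semicircle has mass $O(\varrho^{-2})$, and $\int\sigma\,d\omega=\sigma_0$. Integrating \eqref{phi} against $\omega$ and substituting $|t|=s^2$, we get
\[
\log|\varphi_+(\tau_0)|\le C+C\int_1^\varrho\eps(e^s)\,\frac{ds}s-\sigma_0X(e^\varrho).
\]
Here $X(e^\varrho)\ge\frac1\pi\int_0^\varrho\eps(e^s)\,ds$, and the last integral tends to infinity with $\varrho$. Because of the factor $1/s$, the middle term is $o(X(e^\varrho))$. Hence $\varphi_+=0$.

By Lemma \ref{growth}, $\cC\varphi$ is bounded in a left half-plane, so $\varphi_-=0$ by Cauchy's theorem. Thus $k\cdot\varphi=0$ by Lemma \ref{split}. Since $k*A$ is dense in $A$, it follows that $\varphi=0$.
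\end{proof}

\subsection{The localization theorem}

\begin{proof}[Proof of Theorem \ref{local}]
The conditions are clearly necessary. Suppose that $f$ satisfies them, and let
\[
K=\{h\in A:\ h*f\in I\}.
\]
This is a closed ideal which contains $I$, and its hull is empty by the local condition. By Theorem \ref{main}, $K=J_{a,b}$ for some $a$ and $b$. Since $I\subset K$, Proposition \ref{delta} gives $a\le\delta_+(I)\le\delta_+(f)$ and $b\le\delta_-(I)\le\delta_-(f)$. By the same proposition, $f\in K$. By Proposition \ref{ditkin}, $f$ lies in the closure of $f*K$, which is contained in $I$.
\end{proof}

\subsection{Ideals determined by their zeros}

\begin{proof}[Proof of Theorem \ref{all}]
The function $rp'(r)$ is eventually nondecreasing, and it is unbounded because $w$ is admissible. Hence $M_j=\sup_{t\ge0}t^j/w(t)$ is finite for every $j$, and $|\hat f^{(j)}|\le M_j\|f\|$ on $\R$. For large $r$ and $j=\lfloor rp'(r)\rfloor$, the convexity of $p(e^s)$ gives $M_j\le Cr^{j+1}/w(r)$. Therefore
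\[
\int_1^\infty\log\Big(\sup_j\frac{r^j}{M_j}\Big)\frac{dr}{r^2}=\infty .
\]
By the Denjoy--Carleman theorem \cite[Chapter IV]{Koo}, this implies that no nonzero $\hat f$ has a zero of infinite order. So the function $m$ is finite and the hull $Z$ is discrete.

By Theorem \ref{local}, it remains to prove the following. If $x_0\in Z$ and $\hat f$ vanishes at $x_0$ to order at least $m=m(x_0)$, then $f$ belongs to $I$ locally at $x_0$.

We first show that $R$ has at most a pole at $x_0$. Choose $f_0\in I$ with $\|f_0\|=1$ such that $\hat f_0$ has a zero of order exactly $m$ at $x_0$, and form $F_T$ from $f_0$. For $j\le m$ we have $F_T^{(j)}(x_0)=\hat f_0^{(j)}(x_0)+O(T^{-m-1})$. Also $|F_T^{(m+1)}|\le eM_{m+1}$ for $|y|\le1/T$. By Taylor's formula, $|F_T|\ge cT^{-m}$ on the circle $|z-x_0|=1/(2T)$ when $T$ is large.

By \eqref{tangent} and admissibility, $n(T)\ge(m+2)\log T$ for arbitrarily large $T$. For such $T$, Lemma \ref{key} with $N=(m+2)\log T$ gives $\|R\|\le T^{4m+8}$ on this circle. So the singularity of $R$ at $x_0$ is at most a pole.

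For $h\in A$ let $P_h$ be the Taylor polynomial of $\hat h$ at $x_0$, of a fixed degree larger than $m$ and than the order of the pole. If $h$ has compact support, then $h*R-\hat hR$ extends to an entire function by \eqref{shift}. So $h*R$ and $P_hR$ have the same principal part at $x_0$. By continuity, this holds for all $h\in A$.

Taking $h=f_0$, for which $h*R=0$, we see that the pole has order at most $m$. Taking $h=f$, we then see that $f*R$ is analytic at $x_0$. Let $u\in A$ represent the residue of $R$ at $x_0$. Then $f*u\in I$. The character of $A/I$ given by $x_0$ maps $R(z)$ to $(z-x_0)^{-1}$, so $\hat u(x_0)=1$. Thus $f$ belongs to $I$ locally at $x_0$.
\end{proof}

In dual terms, Theorem \ref{all} says that a proper weak-star closed translation invariant subspace of $L^\infty(\R,1/w)$ is spanned by the exponential monomials it contains together with a residual subspace $J_{a,b}^\perp$. The analogous statement for differentiation invariant subspaces of $C^\infty$ with discrete spectrum is false \cite{ABB}.

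We have not determined which multiplicity functions $m$ occur in Theorem \ref{all}. For $\alpha>0$ our results concern only ideals with empty hull. The proofs use both the evenness and the concavity of $p$, and we make no claim for arbitrary submultiplicative weights.

\end{document}
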